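\documentclass{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Biharmonic Neumann eigenvalues and the sign of the curvature]{Neumann eigenvalues of the biharmonic operator and the sign of the curvature: negative spectrum and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how curvature displaces the Neumann eigenvalues $\mu_j$ of the biharmonic operator. In hyperbolic space, in Cartan--Hadamard manifolds with sufficiently pinched negative curvature, and in all symmetric spaces of non-compact type, we prove that every bounded domain satisfies $\mu_j\le A((j-1)/|\Omega|)^{4/n}-B$ with $B>0$. Thus the curvature term in the Weyl-type upper bound is negative, and the number of negative eigenvalues is at least proportional to the volume. On surfaces we give a sharp lower bound for this number in terms of the total curvature. For convex domains in positive Ricci curvature we find the best constant in the Lichnerowicz inequality. In particular, we disprove two conjectures of Colbois and Provenzano.
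\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a complete smooth Riemannian manifold of dimension $n\ge2$, and let $\Omega\subset M$ be a bounded domain with outer unit normal $\nu$. This paper concerns the Neumann, or free plate, problem
\begin{equation}\label{problem}
\begin{cases}
\Delta^2u=\mu u & \text{in }\Omega,\\
D^2u(\nu,\nu)=0 & \text{on }\partial\Omega,\\
\dv_{\partial\Omega}(\nabla_\nu\nabla u)_{\partial\Omega}+\partial_\nu\Delta u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
which was formulated on manifolds by Colbois and Provenzano \cite{CP}. Here $(\cdot)_{\partial\Omega}$ is the tangential part. The eigenvalues $\mu_1\le\mu_2\le\cdots$ are those of the quadratic form
\begin{equation}\label{form}
Q_\Omega(u)=\int_\Omega\Gamma_2(u)\,dv,\qquad \Gamma_2(u):=|D^2u|^2+\Ric(\nabla u,\nabla u),
\end{equation}
defined on $H^2(\Omega)$. We write $N_\Omega(z)$ for the number of eigenvalues strictly below $z$.

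For Euclidean domains, Laptev \cite{Lap}, following Kr\"oger \cite{Kro}, proved that $\mu_j\le A_n(j/|\Omega|)^{4/n}$. This is the order predicted by Weyl's law. For the Laplacian on manifolds with $\Ric\ge-(n-1)\kappa^2$, the corresponding bounds of Buser \cite{Bus} and of Colbois and Maerten \cite{CM} contain a positive multiple of $\kappa^2$ as an additional term. By analogy, the inequality
\begin{equation}\label{CPbound}
\mu_j\le A_n\left(\frac{j}{|\Omega|}\right)^{\frac4n}+B_n\kappa^4
\end{equation}
was proposed in \cite{CP}. It is proved there in several cases, including hyperbolic space, and with an extra term $C_n|\partial\Omega|^4/|\Omega|^4$ for Cartan--Hadamard manifolds \cite[\S5.6, \S5.7]{CP}.

The bottom of the spectrum of \eqref{problem} has no counterpart for the Laplacian. Although $Q_\Omega(u)=\int_\Omega(\Delta u)^2dv\ge0$ whenever $u$ has compact support in $\Omega$, every domain of $\Hy^n$ has at least $n$ negative eigenvalues \cite[\S4.3]{CP}. Colbois and Provenzano conjectured that hyperbolic balls have exactly $n$. For $\Ric\ge(n-1)K>0$ and convex boundary, they conjectured the Lichnerowicz-type inequality $\mu_2\ge n^2K^2$ \cite[\S4.2]{CP}. We show that both conjectures are false, and we prove what holds in their place.

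Our first result is that in negative curvature the additive term in \eqref{CPbound} can be given the \emph{opposite sign}. For every bounded domain of the hyperbolic space of curvature $-\kappa^2$,
\begin{equation}\label{intro1}
\mu_j\le A_n\left(\frac{j-1}{|\Omega|}\right)^{\frac4n}-B_n\kappa^4,\qquad N_\Omega(-B_n\kappa^4)\ge c_n\kappa^n|\Omega|,
\end{equation}
with positive constants which depend only on $n$. Thus a fixed proportion of the volume is always converted into negative eigenvalues, whatever the shape and the topology of $\Omega$. The same holds in Cartan--Hadamard manifolds with sufficiently pinched curvature and, with constants depending on $M$, in every symmetric space of non-compact type (see Theorem \ref{main}). For hyperbolic balls the order $|\Omega|$ is exact (see Corollary \ref{balls}).

In dimension two we find the sharp constant, and we need no pointwise assumption on the Gauss curvature $\mathcal K$. Every smooth simply connected domain of any surface satisfies
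\begin{equation}\label{intro2}
N_\Omega(0)\ge2\left\lceil-\frac1{2\pi}\int_\Omega\mathcal K\,dv\right\rceil,
\end{equation}
and there is a version for arbitrary topology (see Theorem \ref{surface}). Equality holds for all discs of $\Hy^2$ (see Theorem \ref{discs}). Hence, for each value of the area, the disc has the fewest negative eigenvalues among simply connected hyperbolic domains.

Finally, if $\Ric\ge(n-1)K>0$ and $\partial\Omega$ is convex, we prove that
\begin{equation}\label{intro3}
\mu_2\ge\Lambda_nK^2,\qquad n(n-1)<\Lambda_n\le n^2-n+1,
\end{equation}
where $\Lambda_n$ is given by a one-dimensional variational problem and is the best possible constant (see Theorem \ref{lich}). For the Neumann Laplacian the hemisphere is extremal \cite{Esc}. Here the constant is approached by convex domains of the sphere which collapse to half a great circle. Lichnerowicz-type bounds for other biharmonic boundary conditions are proved in \cite{WX}.

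Let us describe the methods. To prove \eqref{intro1} we average the form over a family of test functions. This idea goes back to Kr\"oger; see \cite{Str,EHIS} for manifolds. On $\Hy^n$, averaging over the full isometry group can only produce the non-negative quantity $\int(\Delta u)^2dv$. We average instead over a transitive subgroup which is \emph{not unimodular}. This introduces a harmonic weight, and the weighted form turns out to be indefinite. The effect of the modular function on spectra is familiar from random walks \cite{SW}.

Inequality \eqref{intro2} is in the spirit of the Aharonov--Casher theorem \cite{AC}, with the curvature in place of the magnetic field. The closest earlier result is the count of the negative eigenvalues of the Neumann Pauli operator by Fournais, Frank, Goffeng, Kachmar and Persson Sundqvist \cite{FFGKS}. We use their idea of reducing to a first order operator on the boundary, and apply it to differentials of harmonic functions. A different boundary holonomy appears in the recent work of Tang and Wang on P\'olya's inequality \cite{TW}. The proof of \eqref{intro3} combines Klartag's needle decomposition \cite{Kla} with the L\'evy--Gromov comparison in one dimension.

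The results have the following limits. We do not find the optimal constants in \eqref{intro1}, and we make no claim about \eqref{CPbound} under a lower Ricci bound alone.

Section \ref{pre} contains the notation and some identities. In Section \ref{negative} we prove \eqref{intro1} and its extensions. Section \ref{surfaces} deals with surfaces, and Section \ref{positive} with positive Ricci curvature.

\section{Preliminaries and notation}\label{pre}

Domains are bounded, open and connected, and have at least $C^1$ boundary. For such domains the spectrum of $Q_\Omega$ is discrete, bounded from below and given by the min-max principle \cite[\S3.2]{CP}. Hence $N_\Omega(z)$ is the largest dimension of a subspace of $H^2(\Omega)$ on which $Q_\Omega(u)-z\int_\Omega u^2dv$ is negative definite. Constant functions are eigenfunctions with eigenvalue $0$.

We denote by $B(x,r)$ a geodesic ball and by $d_y$ the distance from $y$. The second fundamental form of $\partial\Omega$ is $II$, with the sign for which Euclidean balls have $II>0$. The letter $C$ denotes positive constants which may change from line to line.

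Bochner's formula reads $\Gamma_2(u)=\frac12\Delta|\nabla u|^2-\langle\nabla\Delta u,\nabla u\rangle$. If $\rho$ is a \emph{harmonic} function on $M$ and $u\in C_c^\infty(M)$, we multiply by $\rho$ and integrate by parts to get
\begin{equation}\label{weighted}
\int_M\Gamma_2(u)\,\rho\,dv=\int_M\Delta u\,\dv(\rho\nabla u)\,dv.
\end{equation}

If $n=2$ and $\partial\Omega$ is smooth, let $s$ be the arc length and $\mathcal H$ the geodesic curvature of $\partial\Omega$. Reilly's formula \cite{Rei} gives, for $u\in C^\infty(\overline\Omega)$,
\begin{equation}\label{reilly}
Q_\Omega(u)=\int_\Omega(\Delta u)^2dv-\int_{\partial\Omega}\left(\mathcal H\,(u_s^2+u_\nu^2)+2u_\nu u_{ss}\right)ds.
\end{equation}

The negative eigenvalues of Section \ref{negative} all come from the following one-dimensional fact.

\begin{lem}\label{macdonald}
For every $\tau>0$ there is a real function $f\in C_c^\infty(\R)$ such that
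\[
\int_\R(f''-e^{2t}f)^2dt<\tau\int_\R e^{2t}f^2dt.
\]
\end{lem}

\begin{proof}
Let $f_0(t)=K_0(e^t)$, where $K_0$ is the Macdonald function. Then $f_0''=e^{2t}f_0$. Moreover $|f_0(t)|\le C(1+|t|)$ and $|f_0'(t)|\le C$ on $\R$, and $f_0$ decays faster than any exponential as $t\to+\infty$. Let $\zeta\in C_c^\infty(\R)$ be equal to $1$ near $0$, and set $f(t)=\zeta(t/T)f_0(t)$ with $T\ge1$. Then
\[
f''-e^{2t}f=2T^{-1}\zeta'(t/T)f_0'+T^{-2}\zeta''(t/T)f_0
\]
is $O(T^{-1})$ and is supported in an interval of length $O(T)$. As $T\to\infty$, the left-hand side of the inequality tends to $0$ and the right-hand side tends to $\tau\int e^{2t}f_0^2\,dt>0$.
\end{proof}

\section{Upper estimates with a negative curvature term}\label{negative}

A solvable Lie group with Lie algebra $\mathfrak s$ is \emph{split} if $\ad X$ has only real eigenvalues for all $X\in\mathfrak s$. It is \emph{non-unimodular} if $\tr\ad X\ne0$ for some $X$. By the Iwasawa decomposition, every symmetric space of non-compact type is isometric to a simply connected group of this kind with a left-invariant metric, see \cite[Chapter VI]{Hel}.

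The main result of this section is the following.

\begin{thm}\label{main}
For every $n\ge2$ there is $\varepsilon_n>0$ with the following property. Let $(M,g)$ be $n$-dimensional and of one of these two types:
\begin{enumerate}[i)]
\item a Cartan--Hadamard manifold with $-(1+\varepsilon_n)^2\le{\rm Sec}\le-1$;
\item a simply connected non-unimodular split solvable Lie group with a left-invariant metric, for instance a symmetric space of non-compact type.
\end{enumerate}
Then there are constants $A,B,c>0$ such that every bounded domain $\Omega\subset M$ with $C^1$ boundary satisfies
\begin{equation}\label{count}
N_\Omega(-B)\ge c\,|\Omega|
\end{equation}
and, for all $j\ge1$,
\begin{equation}\label{weylneg}
\mu_j\le A\left(\frac{j-1}{|\Omega|}\right)^{\frac4n}-B.
\end{equation}
The constants depend only on $n$ in case i), and only on $(M,g)$ in case ii).
\end{thm}

Inequalities \eqref{intro1} follow from case i) by scaling. Throughout the proof, all constants have the same dependence as $A$, $B$ and $c$.

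\subsection{Averaging over a family of test functions}

By a \emph{family of radius $r$} we mean a collection $(u_y)_{y\in M}$ of real $C^2$ functions such that $u_y$ is supported in $B(y,r)$, and such that $u_y(x)$, $\nabla u_y(x)$ and $D^2u_y(x)$ are continuous in $(x,y)$. In the next lemma we need no lower bound on $\mu_1$. This matters, because $\mu_1$ can be arbitrarily negative at fixed volume \cite[\S4.3]{CP}.

\begin{lem}\label{average}
Assume that $\Ric\ge-k_0$ with $k_0\ge0$, and that $|B(x,r)|\le V$ for all $x\in M$. Let $(u_y)$ be a family of radius $r$ with $|u_y|\le b_0$ and $|\nabla u_y|\le b_1$. Suppose that for some $z\in\R$ and $a>0$
\[
\int_M\left(z\,u_y(x)^2-\Gamma_2(u_y)(x)\right)dv(y)\ge a\qquad\text{for all }x\in M.
\]
Then every bounded domain $\Omega$ satisfies
\[
N_\Omega(z)\ge\frac{a\,|\Omega|}{V^2\left(\max\{z,0\}\,b_0^2+k_0b_1^2\right)}.
\]
\end{lem}

\begin{proof}
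Define $T:L^2(M)\to H^2(\Omega)$ by $Tf=\int_Mf(y)u_y\,dv(y)$. Only a bounded set of points $y$ contributes, so $\int_M\|u_y\|_{H^2(\Omega)}^2dv(y)<\infty$ and $T$ is a Hilbert--Schmidt operator. Let $P$ be the bounded self-adjoint operator on $H^2(\Omega)$ which represents the form $z\int_\Omega u^2dv-Q_\Omega(u)$. Then $T^*PT$ is self-adjoint and of trace class. By Fubini's theorem,
\[
\tr(T^*PT)=\int_M\langle Pu_y,u_y\rangle_{H^2(\Omega)}\,dv(y)\ge a|\Omega|.
\]
Schur's test gives $\|Tf\|_{L^2}\le b_0V\|f\|_{L^2}$ and $\|\nabla Tf\|_{L^2}\le b_1V\|f\|_{L^2}$. Since $-\Gamma_2(u)\le k_0|\nabla u|^2$, all eigenvalues of $T^*PT$ are at most
\[
\Lambda:=V^2\left(\max\{z,0\}\,b_0^2+k_0b_1^2\right).
\]
Hence at least $a|\Omega|/\Lambda$ of them are positive. On the span of the corresponding eigenvectors $T$ is injective, and on its image $Q_\Omega(u)-z\int_\Omega u^2dv$ is negative definite.
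\end{proof}

The key step is the next lemma, which we prove in Subsections \ref{pinched} and \ref{groups}.

\begin{lem}\label{family}
If $\varepsilon_n$ is small enough, then on every manifold as in Theorem \ref{main} there are $R,a_0>0$ and a family $(u_y)$ of radius $R$ with $|u_y|+|\nabla u_y|\le C$ and
\begin{equation}\label{negavg}
\int_M\Gamma_2(u_y)(x)\,dv(y)\le-a_0\qquad\text{for all }x\in M.
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
In both cases the curvature is bounded, the injectivity radius is positive, and balls of a given radius have bounded volume.

\smallskip\noindent{\bf Step 1 (negative eigenvalues).} The family of Lemma \ref{family} satisfies $\int_Mu_y(x)^2dv(y)\le C$ for all $x$. Thus, for $B>0$ small enough, Lemma \ref{average} applies with $z=-B$ and $a=a_0/2$. This proves \eqref{count}.

\smallskip\noindent{\bf Step 2 (large eigenvalues).} There is $r_0\in(0,1]$ such that $d_y^2$ is smooth with bounded Hessian on $B(y,2r_0)$, and $C^{-1}r^n\le|B(y,r)|\le Cr^n$ for $r\le r_0$. Fix a smooth function $\phi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,\frac14]$ and is supported in $[0,1)$. For $r\le r_0$, the family $\phi(d_y^2/r^2)$ has radius $r$. Its gradient is bounded by $Cr^{-1}$, its $\Gamma_2$ is bounded by $Cr^{-4}$, and
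\[
\int_M\phi(d_y(x)^2/r^2)^2dv(y)\ge|B(x,r/2)|.
\]
So Lemma \ref{average} applies with $z=C_1r^{-4}$ and $a=r^{n-4}$, provided $C_1$ is large. It gives
\begin{equation}\label{large}
N_\Omega(C_1r^{-4})\ge c_1r^{-n}|\Omega|\qquad\text{for all }r\le r_0.
\end{equation}

\smallskip\noindent{\bf Step 3 (conclusion).} Let $\lambda=(j-1)/|\Omega|$. If $\lambda<c$, then $N_\Omega(-B)>j-1$ by \eqref{count}, so $\mu_j<-B$. If $\lambda\ge c$, we use \eqref{large} with $r=\min\{r_0,(c_1/2\lambda)^{1/n}\}$. We find $N_\Omega(C_1r^{-4})>j-1$, hence $\mu_j\le C_2(1+\lambda^{4/n})$. Therefore
\[
\mu_j+B\le\left(C_2+(C_2+B)c^{-4/n}\right)\lambda^{4/n},
\]
which is \eqref{weylneg}.
\end{proof}

\subsection{Hyperbolic space and pinched curvature}\label{pinched}

\begin{proof}[Proof of Lemma \ref{family} in case i)]
{\bf Step 1 (hyperbolic space).} We use the half-space model with coordinates $(w,s)\in\R^{n-1}\times(0,\infty)$. Then $dv=s^{-n}dw\,ds$ and
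\[
\Delta=\mathcal L-(n-1)s\partial_s,\qquad \mathcal L:=(s\partial_s)^2+s^2\Delta_w.
\]
Given $u\in C_c^\infty(\Hy^n)$ and $y=(w_0,s_0)$, set $u_y(w,s)=u\left(\frac{w-w_0}{s_0},\frac s{s_0}\right)$. The map $(w,s)\mapsto\left(\frac{w-w_0}{s_0},\frac s{s_0}\right)$ is an isometry. A change of variables shows that, for every $x$,
\begin{equation}\label{tilt}
\int_{\Hy^n}\Gamma_2(u_y)(x)\,dv(y)=\int\Gamma_2(u)\,\frac{dw\,ds}{s}=\int_{\Hy^n}\Gamma_2(u)\,\rho\,dv,\qquad\rho=s^{n-1}.
\end{equation}
The function $\rho$ is harmonic, and $\dv(\rho\nabla u)=\rho\,\mathcal Lu$. Integrating by parts, we also have
\[
\int(s\partial_su)\,\mathcal Lu\,\frac{dw\,ds}s=\int s^2|\nabla_wu|^2\,\frac{dw\,ds}s.
\]
Hence, by \eqref{weighted}, the quantity \eqref{tilt} equals
\[
J(u):=\int\left((\mathcal Lu)^2-(n-1)s^2|\nabla_wu|^2\right)\frac{dw\,ds}s.
\]

Take $f$ from Lemma \ref{macdonald} with $\tau=n-1$, and a real non-zero $\sigma\in C_c^\infty(0,\infty)$. Let $u_0$ be the function whose unitary Fourier transform in $w$ is $\sigma(|\eta|)f(\log(|\eta|s))$. By Plancherel's theorem,
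\[
J(u_0)=\int_{\R^{n-1}}\sigma(|\eta|)^2d\eta\,\int_\R\left((f''-e^{2t}f)^2-(n-1)e^{2t}f^2\right)dt<0.
\]
The function $u_0$ is real, has compact support in $s$, and decays rapidly in $w$ with all its derivatives. It is a smooth function of $(|w|^2,s)$, because the spherical mean of $\cos(\eta\cdot w)$ is an entire function of $|w|^2$. Multiplying by a cut-off function of $|w|^2$ with large support, we obtain $u\in C_c^\infty(\Hy^n)$ with $J(u)<0$.

Let $o=(0,1)$. Since $\cosh d_o=(|w|^2+s^2+1)/(2s)$, we can write $u=U(\cosh d_o,1/s)$ with $U\in C_c^\infty(\R\times(0,\infty))$. The function $-\log s$ is a Busemann function. Calling it $b$, we have
\begin{equation}\label{intrinsic}
u_y=U\left(\cosh d_y,\,e^{b-b(y)}\right).
\end{equation}

\smallskip\noindent{\bf Step 2 (pinched curvature).} Let $M$ be a Cartan--Hadamard manifold with $-(1+\varepsilon)^2\le{\rm Sec}\le-1$, where $\varepsilon\le1$. Fix a Busemann function $b$ on $M$. By \cite{HI}, $b$ is of class $C^2$, $|\nabla b|=1$, and
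\[
g-db\otimes db\le D^2b\le(1+\varepsilon)(g-db\otimes db).
\]
We define $u_y$ by \eqref{intrinsic}, with the same function $U$. This is a family of some radius $R$ which depends only on $n$, and $|u_y|+|\nabla u_y|\le C$.

Below, $O(\varepsilon)$ denotes a quantity bounded by $C\varepsilon$. On $B(y,R)$, the bound on $D^2b$ and the Hessian comparison theorem give
\begin{equation}\label{almost}
D^2e^b=e^b(g+O(\varepsilon)),\qquad D^2\cosh d_y=(\cosh d_y)\,g+O(\varepsilon).
\end{equation}
Also $\Ric=-(n-1)g+O(\varepsilon)$.

Fix $x\in M$, let $\xi=\nabla b(x)$, and write $y=\exp_x(r\theta)$ with $|\theta|=1$ and $r\le R$. By \eqref{almost}, the function $\varphi(r)=e^{b(y)-b(x)}$ solves $\varphi''=(1+O(\varepsilon))\varphi$, with $\varphi(0)=1$ and $\varphi'(0)=\langle\xi,\theta\rangle$. Therefore
\[
\varphi(r)=\cosh r+\langle\xi,\theta\rangle\sinh r+O(\varepsilon),\qquad e^{-R}\le\varphi(r)\le e^R.
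\]
At $x$, the two arguments of $U$ in \eqref{intrinsic} have values $\cosh r$ and $1/\varphi(r)$. Their gradients are $-(\sinh r)\theta$ and $\xi/\varphi(r)$, and their Hessians are given by \eqref{almost}. By the chain rule,
\[
\Gamma_2(u_y)(x)=G(r,\langle\xi,\theta\rangle)+O(\varepsilon),
\]
where $G$ is the bounded function obtained for $M=\Hy^n$. By volume comparison, $dv(y)=(1+O(\varepsilon))\sinh^{n-1}r\,dr\,d\theta$ for $r\le R$. Thus, by Step 1,
\[
\int_M\Gamma_2(u_y)(x)\,dv(y)=J(u)+O(\varepsilon),
\]
uniformly in $x$. This gives \eqref{negavg} when $\varepsilon\le\varepsilon_n$.
\end{proof}

\subsection{Symmetric spaces and solvable groups}\label{groups}

\begin{proof}[Proof of Lemma \ref{family} in case ii)]
{\bf Step 1 (the weighted form).} The Riemannian measure $dv$ is a left Haar measure on the group $M$. Its image under inversion is a right Haar measure, which we write as $\rho\,dv$. For $u\in C_c^\infty(M)$ set $u_y(x)=u(y^{-1}x)$. Left translations are isometries, so
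\[
\int_M\Gamma_2(u_y)(x)\,dv(y)=\int_M\Gamma_2(u)\,\rho\,dv=:J(u)\qquad\text{for all }x.
\]
It is enough to find a real $u\in C_c^\infty(M)$ with $J(u)<0$.

Let $X_1,\dots,X_n$ be an orthonormal basis of the Lie algebra $\mathfrak s$ of left-invariant fields, and set $\mathcal L=\sum_iX_i^2$. Define $Z\in\mathfrak s$ by $\langle Z,X\rangle=\tr\ad X$; by assumption $Z\ne0$. For $X\in\mathfrak s$ we have $\dv X=-\tr\ad X$. We also have $\dv(\rho X)=0$, because the flow of $X$ consists of right translations. Hence
\[
X\rho=\langle Z,X\rangle\rho,\qquad\Delta=\mathcal L-Z,\qquad\Delta\rho=0,\qquad\dv(\rho\nabla u)=\rho\,\mathcal Lu.
\]
By \eqref{weighted},
\begin{equation}\label{Jgroup}
J(u)=\int_M(\mathcal Lu-Zu)\,\mathcal Lu\;\rho\,dv.
\end{equation}

\smallskip\noindent{\bf Step 2 (a representation in which \eqref{Jgroup} is negative).} The ideal $\mathfrak n=[\mathfrak s,\mathfrak s]$ is nilpotent, and the trace of $\ad Z$ on $\mathfrak n$ equals $|Z|^2>0$. The eigenvalues of $\ad Z$ on $\mathfrak n$ are sums of its eigenvalues on $\mathfrak n/[\mathfrak n,\mathfrak n]$, so one of the latter is positive. The algebra $\mathfrak s$ acts on this quotient by commuting operators with real eigenvalues. Taking a common eigenvector of their transposes, we find $\alpha\in\mathfrak s^*$ and $0\ne\beta_0\in\mathfrak n^*$ such that
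\[
\beta_0([X,Y])=\alpha(X)\beta_0(Y)\quad(X\in\mathfrak s,\ Y\in\mathfrak n),\qquad\alpha|_{\mathfrak n}=0,\qquad\alpha(Z)>0.
\]
Set $\beta(Y)=\beta_0([Z,Y])$ for $Y\in\mathfrak s$. Then $\beta|_{\mathfrak n}\ne0$, and the Jacobi identity gives
\begin{equation}\label{cocycle}
\beta([X,Y])=\alpha(X)\beta(Y)-\alpha(Y)\beta(X)\qquad(X,Y\in\mathfrak s).
\end{equation}
Both properties survive if we add a multiple of $\alpha$ to $\beta$ and rescale. So we may assume that $\beta\perp\alpha$ and $|\beta|=|\alpha|$.

By \eqref{cocycle}, the pair $(\alpha,\beta)$ is a homomorphism from $\mathfrak s$ to the Lie algebra of the affine group of the line. It integrates to a group homomorphism, since $M$ is simply connected. Composing with the standard unitary representation of the affine group, we obtain a unitary representation $\pi$ of $M$ on $L^2(\R;\mathbb C)$. Functions in $C_c^\infty(\R)$ are smooth vectors, and
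\[
d\pi(X)=\alpha(X)\partial_t+i\beta(X)e^t,\qquad d\pi(\mathcal L)=|\alpha|^2(\partial_t^2-e^{2t}).
\]
For real $f\in C_c^\infty(\R)$ we have $\int f'(f''-e^{2t}f)\,dt=\int e^{2t}f^2dt$. Therefore
\begin{equation}\label{repneg}
{\rm Re}\,\langle d\pi(\mathcal L-Z)f,\,d\pi(\mathcal L)f\rangle=|\alpha|^4\int_\R(f''-e^{2t}f)^2dt-\alpha(Z)|\alpha|^2\int_\R e^{2t}f^2dt.
\end{equation}
By Lemma \ref{macdonald} we can fix $f$ for which this number is negative.

\smallskip\noindent{\bf Step 3 (return to compact support).} Solvable groups are amenable. Hence there are compactly supported unit vectors $\psi_k\in L^2(\rho\,dv)$ which are asymptotically invariant under the right regular representation $\mathcal R$, uniformly on compact sets \cite[Appendix G]{BHV}. Fix $\eta\in C_c^\infty(M)$ with $\int\eta\,dv=1$, and set
\[
\phi_k=\int_M\eta(y)\,\mathcal R(y)\psi_k\,dv(y)\in C_c^\infty(M).
\]
Then $\|\phi_k\|_{L^2(\rho\,dv)}\to1$. Each left-invariant derivative of $\phi_k$ is given by the same formula, with $\eta$ replaced by a fixed test function of integral zero. Thus the first and second left-invariant derivatives of $\phi_k$ tend to $0$ in $L^2(\rho\,dv)$.

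Consider the $L^2(\R;\mathbb C)$-valued functions $U_k(x)=\phi_k(x)\pi(x)f$. They satisfy
\[
XU_k=(X\phi_k)\,\pi(x)f+\phi_k\,\pi(x)\,d\pi(X)f.
\]
Since $\pi$ is unitary, $\int_M{\rm Re}\,\langle\mathcal LU_k-ZU_k,\mathcal LU_k\rangle\rho\,dv$ converges to \eqref{repneg}. It is therefore negative for large $k$. By \eqref{Jgroup}, this integral is the sum of $J(u)$ over the components $u$ of $U_k$ in a real orthonormal basis. One of these components has $J(u)<0$.
\end{proof}

\subsection{Hyperbolic balls}

We now show that \eqref{count} has the right order.

\begin{cor}\label{balls}
Let $\mathbb B_R$ be a ball of radius $R$ in $\Hy^n$. Then
\[
c_n|\mathbb B_R|\le N_{\mathbb B_R}(0)\le C_n(1+|\mathbb B_R|).
\]
In particular, in every dimension, large balls have more than $n$ negative eigenvalues.
\end{cor}

\begin{proof}
The lower bound follows from \eqref{count}. For the upper bound, let $\delta\le1$ and let $x_1,\dots,x_N$ be a maximal $\delta$-separated subset of $\mathbb B_R$. The convex sets $P_i=\mathbb B_R\cap B(x_i,\delta)$ cover $\mathbb B_R$, with multiplicity bounded in terms of $n$.

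In the Klein model centred at $x_i$, the set $P_i$ is a Euclidean convex set of diameter at most $2\delta$. On it the metric is uniformly equivalent to the Euclidean one and has bounded Christoffel symbols. Suppose that, for each $i$, the $n$ coordinate derivatives of $u$ have zero Euclidean mean on $P_i$. We apply the Poincar\'e inequality for convex sets \cite{PW} to these derivatives and sum over $i$. This gives
\[
\int_{\mathbb B_R}|\nabla u|^2dv\le C\delta^2\int_{\mathbb B_R}\left(|D^2u|^2+|\nabla u|^2\right)dv,
\]
with $C$ depending only on $n$. Fix $\delta$ so that $C\delta^2\le1/n$. Then $Q_{\mathbb B_R}\ge0$ on a subspace of codimension at most $nN$. The balls $B(x_i,\delta/2)$ are disjoint, so $N\le C|\mathbb B_{R+1}|\le C'(1+|\mathbb B_R|)$.
\end{proof}

\section{Negative eigenvalues and total curvature of surfaces}\label{surfaces}

In this section $n=2$, $\mathcal K$ is the Gauss curvature, and $\lceil x\rceil$ is the smallest integer not less than $x$.

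\subsection{A lower bound on any surface}

\begin{thm}\label{surface}
Let $\Omega$ be a smooth bounded domain in an oriented Riemannian surface. Assume that $\Omega$ has genus $\mathfrak g$ and boundary components $\gamma_1,\dots,\gamma_\ell$, $\ell\ge1$, and set $\Theta_i=\int_{\gamma_i}\mathcal H\,ds$. Then
\begin{equation}\label{index}
N_\Omega(0)\ge2\sum_{i=1}^\ell\left\lceil\frac{\Theta_i}{2\pi}\right\rceil-\ell-1\ge-\frac1\pi\int_\Omega\mathcal K\,dv+3-4\mathfrak g-3\ell.
\end{equation}
If $\Omega$ is simply connected, then \eqref{intro2} holds.
\end{thm}

\begin{proof}
By the Gauss--Bonnet theorem, $\sum_i\Theta_i=2\pi(2-2\mathfrak g-\ell)-\int_\Omega\mathcal K\,dv$. So both \eqref{intro2} and the second inequality in \eqref{index} follow from the first inequality in \eqref{index}, which we now prove.

\smallskip\noindent{\bf Step 1 (reduction to the boundary).} Let $u\in C^\infty(\overline\Omega)$ be real and harmonic. Then $\omega=du+i*du$ is a holomorphic $1$-form. Its value on the positively oriented unit tangent of $\partial\Omega$ is $\psi=u_s+iu_\nu$. Since
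\[
\int_{\partial\Omega}{\rm Im}(\overline\psi\psi_s)\,ds=-2\int_{\partial\Omega}u_\nu u_{ss}\,ds,
\]
formula \eqref{reilly} becomes
\begin{equation}\label{bdry}
Q_\Omega(u)=\int_{\partial\Omega}\left({\rm Im}(\overline\psi\psi_s)-\mathcal H|\psi|^2\right)ds.
\end{equation}

Each $\gamma_i$ has a collar with a holomorphic coordinate $z$ onto $\{r_i<|z|\le1\}$, which is smooth up to $\gamma_i=\{|z|=1\}$. On $\gamma_i$ write $z=e^{i\theta}$, and choose a smooth real periodic function $\chi_i$ such that
\[
\mathcal H\,ds=\frac{\Theta_i}{2\pi}\,d\theta+d\chi_i.
\]
If $e^{-i\chi_i}\psi=\sum_{m\in\mathbb Z}a_{i,m}e^{im\theta}$ on $\gamma_i$, then \eqref{bdry} reads
\begin{equation}\label{fourier}
Q_\Omega(u)=\sum_{i=1}^\ell\sum_{m\in\mathbb Z}(2\pi m-\Theta_i)\,|a_{i,m}|^2.
\end{equation}
Set $L_i=\lceil\Theta_i/2\pi\rceil-1$, so that $2\pi m-\Theta_i<0$ for all $m\le L_i$. We look for functions $u$ with $a_{i,m}=0$ for all $m>L_i$.

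\smallskip\noindent{\bf Step 2 (holomorphic forms).} On $\gamma_i$ we split the smooth periodic function
\[
\log\frac{d\theta}{ds}-i\chi_i=F_i^++F_i^-,
\]
where $F_i^+$ contains the positive Fourier modes and $F_i^-$ the others. The function $F_i^+$ extends holomorphically to $|z|<1$, and the extension is smooth up to $|z|=1$.

Let $E$ be the complex vector space of holomorphic $1$-forms on $\Omega$ which, on each collar, have the form
\begin{equation}\label{ansatz}
\omega=e^{-F_i^+}G_i(z)\,\frac{dz}z,
\end{equation}
with $G_i$ holomorphic in $|z|>r_i$ and $G_i(z)=O(|z|^{L_i})$ at infinity. These forms are smooth up to the boundary. On $\gamma_i$ they satisfy $e^{-i\chi_i}\psi=i\,e^{F_i^-}G_i$, and this function has no Fourier modes above $L_i$. It does not vanish identically unless $\omega=0$.

To estimate $\dim E$, glue the discs $\{|z|>r_i\}\cup\{\infty\}$ to $\Omega$ along the open collars. We obtain a closed Riemann surface of genus $\mathfrak g$, and we call $p_i$ the point $z=\infty$ of the $i$-th disc. Condition \eqref{ansatz} says that $e^{F_i^+}\omega$ extends to this disc with a pole of order at most $L_i+1$ at $p_i$. Thus $E$ is the space of holomorphic sections of the tensor product of three line bundles: the canonical bundle, the bundle of the divisor $\sum_i(L_i+1)p_i$, and the bundle with transition functions $e^{F_i^+}$. The last one has degree zero, because its transition functions have logarithms. By the Riemann--Roch theorem,
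\[
\dim_{\mathbb C}E\ge\left(2\mathfrak g-2+\sum_i(L_i+1)\right)+1-\mathfrak g=\mathfrak g-1+\sum_i\left\lceil\frac{\Theta_i}{2\pi}\right\rceil.
\]

\smallskip\noindent{\bf Step 3 (periods).} For $\omega\in E$ the real form ${\rm Re}\,\omega$ is closed. It is exact if it satisfies $2\mathfrak g+\ell-1$ real linear conditions. In that case ${\rm Re}\,\omega=du$ for a unique harmonic function $u$ with zero mean, and $\omega=du+i*du$. We obtain a real vector space of harmonic functions of dimension at least
\[
2\dim_{\mathbb C}E-(2\mathfrak g+\ell-1)\ge2\sum_i\left\lceil\frac{\Theta_i}{2\pi}\right\rceil-\ell-1.
\]
By \eqref{fourier}, $Q_\Omega$ is negative definite on this space.
\end{proof}

\begin{rem}\label{annulus}
The topological term in \eqref{index} cannot be dropped, and the pinching in Theorem \ref{main} cannot be replaced by ${\rm Sec}\le-1$ alone. Let $r_0>0$ be small. The function $\max\{\sinh r,\frac32\sinh(r-r_0)\}$ satisfies $f''\ge f$ in the sense of distributions, and has a single corner, close to $3r_0$. Convolve it with a smooth even kernel $\eta\ge0$ of very small support such that $\int\eta(t)\cosh t\,dt=1$. This smooths the corner, preserves $f''\ge f$, and changes nothing away from the corner.

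The resulting metric $dr^2+f(r)^2d\theta^2$ on $\R^2$ is complete and has $\mathcal K\le-1$. On the annulus $\Omega=\{4r_0<r<5r_0\}$ we have $\mathcal K=-1$, $f=O(r_0)$ and $f'=\frac32+O(r_0^2)$. If a vector field $X$ is written as a complex function in the polar frame, then $\nabla_{\partial_\theta}X=\partial_\theta X+if'X$. Expanding in Fourier series, we get for small $r_0$
\[
\int_\Omega|\nabla X|^2dv\ge\int_\Omega\frac{{\rm dist}(f',\mathbb Z)^2}{f^2}|X|^2dv\ge\int_\Omega|X|^2dv.
\]
Taking $X=\nabla u$, we see that $\Omega$ has no negative eigenvalue.
\end{rem}

\subsection{Hyperbolic discs}

\begin{thm}\label{discs}
A disc $\mathbb B_R\subset\Hy^2$ has exactly $2\lceil|\mathbb B_R|/2\pi\rceil$ negative eigenvalues. In particular, it has exactly two if and only if $\cosh R\le2$.
\end{thm}

\begin{proof}
The lower bound is \eqref{intro2}. Since $|\mathbb B_R|=2\pi(\cosh R-1)$, it remains to show that $N_{\mathbb B_R}(0)$ is at most twice the number of integers $k$ with $1\le k<\cosh R$.

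The form is diagonal with respect to the angular modes $\cos k\theta$ and $\sin k\theta$. For a radial function $v(r)$ we have $\Gamma_2(v)=v''^2+v'^2/\sinh^2r\ge0$. Now let $k\ge1$ and $u=v(r)\cos k\theta$; the mode $\sin k\theta$ is identical. By density we may take $u$ smooth. Set
\[
p=v'(R),\qquad q=\frac{k\,v(R)}{\sinh R},
\]
which are continuous functionals of $u\in H^2$ by the trace theorem. Formula \eqref{reilly} gives
\begin{equation}\label{mode}
Q_{\mathbb B_R}(u)=\int_{\mathbb B_R}(\Delta u)^2dv+\frac\pi2\left((k-\cosh R)(p+q)^2-(k+\cosh R)(p-q)^2\right).
\end{equation}

Let $h(r)=\tanh^k(r/2)$. Then $h\cos k\theta$ is harmonic and $h'=kh/\sinh r$. By Green's identity,
\begin{equation}\label{green}
\int_{\mathbb B_R}\Delta u\;h\cos k\theta\,dv=\pi\,h(R)\,(p-q)\sinh R.
\end{equation}
Moreover,
\[
\frac d{dr}\,\frac{h^2\sinh^2r}{k+\cosh r}=\left(2-\frac{\sinh^2r}{(k+\cosh r)^2}\right)h^2\sinh r\ge h^2\sinh r,
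\]
so that
\[
\int_{\mathbb B_R}(h\cos k\theta)^2dv\le\frac{\pi\,h(R)^2\sinh^2R}{k+\cosh R}.
\]
The Cauchy--Schwarz inequality in \eqref{green} now yields $\int_{\mathbb B_R}(\Delta u)^2dv\ge\pi(k+\cosh R)(p-q)^2$. Inserting this in \eqref{mode}, we find
\[
Q_{\mathbb B_R}(u)\ge\frac\pi2(k-\cosh R)(p+q)^2.
\]
Hence this mode contains no negative direction if $k\ge\cosh R$, and at most one otherwise.
\end{proof}

As a consequence, discs maximize eigenvalues of arbitrarily high index.

\begin{cor}
Let $k\ge1$ and $2\pi(k-1)<S\le2\pi k$. Among the smooth simply connected domains of area $S$ in surfaces with $\mathcal K\le-1$, the hyperbolic disc minimizes the number of negative eigenvalues and maximizes $\mu_{2k+1}$.
\end{cor}

\begin{proof}
By \eqref{intro2}, each such domain has at least $2k$ negative eigenvalues. Since $0$ is also an eigenvalue, $\mu_{2k+1}\le0$. By Theorem \ref{discs}, the disc has exactly $2k$ negative eigenvalues, and so $\mu_{2k+1}=0$ for the disc.
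\end{proof}

\section{Convex domains in manifolds with ${\rm Ric}\ge(n-1)K>0$}\label{positive}

When $\Ric>0$ we have $\mu_1=0$, and $\mu_2$ is the minimum of the Rayleigh quotient over functions with zero mean. Let $w_0$ be the probability density on $(-\frac\pi2,\frac\pi2)$ which is proportional to $\cos^{n-1}t$. We define
\begin{equation}\label{Lambda}
\Lambda_n:=\inf_V\frac{\int\left(V''^2+(n-1)V'^2\right)w_0\,dt}{\int\left(V-\int Vw_0\,dt\right)^2w_0\,dt},
\end{equation}
where $V$ ranges over the non-constant functions in $H^2_{\rm loc}(-\frac\pi2,\frac\pi2)$ with $V,V',V''\in L^2(w_0\,dt)$.

\begin{thm}\label{lich}
Let $(M,g)$ be complete with $\Ric\ge(n-1)K>0$, and let $\Omega\subset M$ be a smooth domain with $II\ge0$. Then
\[
\mu_2\ge\Lambda_nK^2.
\]
The constant $\Lambda_n$ cannot be increased, even for convex domains of the round sphere. Moreover $n(n-1)<\Lambda_n\le n^2-n+1$.
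\end{thm}

Since $n^2-n+1<n^2$, the inequality $\mu_2\ge n^2K^2$ fails in every dimension. Theorem \ref{lich} rests on the following lemma, whose proof is given at the end of the section.

\begin{lem}\label{needle}
Let $w$ be a positive smooth probability density on an open interval, and assume that $h=w^{1/(n-1)}$ satisfies $h''+h\le0$. If $v$ is smooth, $v$ and $v'$ are bounded, and $\int vw\,dt=0$, then
\[
\int\left(v''^2+(n-1)v'^2\right)w\,dt\ge\Lambda_n\int v^2w\,dt.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{lich}]
By scaling we may assume that $K=1$.

\smallskip\noindent{\bf Step 1 (the inequality).} By density it suffices to consider $u\in C^\infty(\overline\Omega)$ with $\int_\Omega u\,dv=0$. Since $II\ge0$, any two points of $\Omega$ are joined by a geodesic in $\Omega$ which is shortest among curves in $\Omega$, see \cite{BGS}. We may therefore apply \cite[Theorem 1.2]{Kla} to the manifold $(\Omega,g)$ and the function $u$. That theorem disintegrates the measure $dv$ along a partition of $\Omega$. Almost every piece of the partition is a point or a geodesic segment, and $u$ has zero integral on it. On almost every segment the conditional measure is, up to a constant factor, of the form $w\,dt$, with $t$ the arc length and $w$ as in Lemma \ref{needle}.

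On the pieces which are points, $u=0$ and $\Gamma_2(u)\ge0$. On a segment, the restriction $v$ of $u$ satisfies $|v'|\le|\nabla u|$ and $|v''|\le|D^2u|$, so that
\[
\Gamma_2(u)\ge v''^2+(n-1)v'^2.
\]
We apply Lemma \ref{needle} on each segment and integrate over the partition. This gives $Q_\Omega(u)\ge\Lambda_n\int_\Omega u^2dv$.

\smallskip\noindent{\bf Step 2 (sharpness).} We use the gnomonic coordinates $x=(x_1,x')\in\R\times\R^{n-1}$ on a hemisphere. In these coordinates geodesics are straight lines, and $dv=(1+|x|^2)^{-(n+1)/2}dx$. For $0<T<\frac\pi2$, an integer $m\ge1$ and $\varepsilon>0$, the domain
\[
\Omega_\varepsilon=\left\{\left(\frac{x_1}{\tan T}\right)^{2m}+\frac{|x'|^2}{\varepsilon^2}<1\right\}
\]
is smooth and convex, so it has $II\ge0$.

The function $t=\arctan x_1$ is the Fermi coordinate along the great circle $\{x'=0\}$. On that circle $|\nabla t|=1$ and $D^2t=0$. Hence, for $V\in C^\infty([-T,T])$,
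\[
\Gamma_2(V(t))=V''(t)^2+(n-1)V'(t)^2+O(\varepsilon)\qquad\text{on }\Omega_\varepsilon.
\]
As $\varepsilon\to0$, the distribution of $t$ under the normalized volume of $\Omega_\varepsilon$ converges to the probability measure on $(-T,T)$ which is proportional to
\[
\left(1-\left(\frac{\tan t}{\tan T}\right)^{2m}\right)^{\frac{n-1}2}\cos^{n-1}t\,dt.
\]
We take $V(t)$ minus its mean as a test function, and let first $\varepsilon\to0$ and then $m\to\infty$. This shows that the infimum of $\mu_2$ over smooth convex domains is at most the quotient in \eqref{Lambda}, computed for the normalized restriction of $w_0$ to $(-T,T)$. By density the same holds for $V\in H^2(-T,T)$, and hence for the restriction of any function admissible in \eqref{Lambda}. Letting $T\to\frac\pi2$, we conclude that this infimum is at most $\Lambda_n$.

\smallskip\noindent{\bf Step 3 (bounds on $\Lambda_n$).} We have $\int\sin^2t\,w_0\,dt=\frac1{n+1}$. So the choice $V=\sin t$ gives $\Lambda_n\le1+n(n-1)$.

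Functions of $t$ are zonal functions on the unit sphere. Among these, the first positive eigenvalue of the Laplacian is $n$; it is simple, with eigenfunction $\sin t$. Therefore $\Lambda_n\ge n(n-1)$. Suppose that equality holds, and take a minimizing sequence with zero mean and unit norm. Then $V''\to0$ in $L^2_{\rm loc}$, while a subsequence converges to a non-zero multiple of $\sin t$. This is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{needle}]
Let $W$ and $W_0$ be the distribution functions of $w$ and $w_0$. On $(0,1)$ set $I=w\circ W^{-1}$ and $I_0=w_0\circ W_0^{-1}$.

We first recall why $I\ge I_0$. The function $Y=I^{n/(n-1)}$ satisfies
\[
Y''=\left(n\,h''h^{1-n}\right)\circ W^{-1}\le-nY^{\frac{2-n}n}.
\]
Equality holds for $Y_0=I_0^{n/(n-1)}$, which tends to zero at $0$ and $1$. Suppose that $Y<Y_0$ on some maximal interval. Since $n\ge2$, the function $Y-Y_0$ is concave there. It also tends to zero at both endpoints of the interval, so it is non-negative, a contradiction.

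Now set $\varphi=|v'|\circ W^{-1}$, which is bounded and locally Lipschitz. Let $V$ be a primitive of $\varphi\circ W_0$. We may assume that the left-hand side in the lemma is finite. Changing variables, we have
\[
\int V'^2w_0\,dt=\int_0^1\varphi^2dp=\int v'^2w\,dt
\]
and
\[
\int V''^2w_0\,dt=\int_0^1I_0^2\varphi'^2dp\le\int_0^1I^2\varphi'^2dp=\int v''^2w\,dt.
\]
For $0<p<q<1$ we also have
\[
\left|v(W^{-1}(q))-v(W^{-1}(p))\right|\le\int_p^q\frac\varphi I\le\int_p^q\frac\varphi{I_0}=V(W_0^{-1}(q))-V(W_0^{-1}(p)).
\]
Squaring and integrating over $p<q$, we obtain
\[
\int v^2w\,dt\le\int\left(V-\int Vw_0\,dt\right)^2w_0\,dt.
\]
The lemma now follows from the definition \eqref{Lambda}.
\end{proof}

\end{document}
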